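\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Eg}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\el}{\boldsymbol{\ell}}
\newcommand{\one}{\mathbf{1}}

\title{Necessary and sufficient conditions for the convergence of\\ long-memory Volterra processes with singular kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partial sums of the $k$-th order Volterra process
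\[
X(n)=\sum_{0<i_1,\ldots,i_k<\infty}a(i_1,\ldots,i_k)\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\]
diagonals included, where the $\epsilon_i$ are i.i.d.\ with mean $0$ and variance $1$. Bai and Taqqu proved convergence to a centered multiple Wiener--Stratonovich integral with Hurst index $H$ when the noise has $2k$ moments and $a(\cdot)$ is asymptotic to a homogeneous kernel bounded on the unit sphere. We allow unbounded kernels and give conditions on the kernel and the noise which are necessary and sufficient. For a monotone kernel of Class (L) and symmetric noise, the convergence holds if and only if the limit integral is defined and $x^{k/H}\PP(|\epsilon_0|>x)\to0$. Skewed noise requires one further condition. For kernels with power singularities, we find the exact range of exponents in which the theorem holds, and obtain the limits outside this range. There the Hurst index can increase, powers of $\log N$ can enter the normalization, and Wiener chaoses of both parities can appear together.
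\end{abstract}

\noindent\textbf{Key words} Long memory; Volterra process; Generalized Hermite process; Wiener--Stratonovich integral; Singular kernel; Non-central limit theorem

\noindent\textbf{AMS Classification:} 60G18, 60F05, 60F17

\section{Introduction}
Let $\{\epsilon_i\}$ be i.i.d.\ with mean $0$ and variance $1$. The standard model of long memory is the linear process $\sum_{i\ge1}a_i\epsilon_{n-i}$ with $a_i\sim ci^{d-1}$, $0<d<1/2$, whose normalized partial sums tend to fractional Brownian motion. Its nonlinear analogue of order $k\ge2$ is the Volterra process
\begin{equation}\label{eq:X}
X(n)=\sum_{0<i_1,\ldots,i_k<\infty}a(i_1,\ldots,i_k)\epsilon_{n-i_1}\cdots\epsilon_{n-i_k},
\end{equation}
in which the indices are allowed to coincide. We take $a(\cdot)$ symmetric and not identically zero, and write $S_N=\sum_{n=1}^N(X(n)-\E X(n))$.

Suppose that $a(\cdot)$ is asymptotic to a symmetric function $g$ which is homogeneous of degree $\alpha$, where $H=\alpha+k/2+1\in(1/2,1)$. Bai and Taqqu \cite[Theorem 6.2]{BT15} proved that
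\begin{equation}\label{eq:NCLT}
N^{-H}S_{[Nt]}\Rightarrow Z(t):=\sum_{0\le r<k/2}d_{k,r}Z_{g_r}(t),\qquad d_{k,r}=\frac{k!}{2^r(k-2r)!\,r!},
\end{equation}
in $D[0,1]$. Here $g_r$ is the $r$-th trace of $g$, and $Z_{g_r}$ is the generalized Hermite process with kernel $g_r$ (see Section \ref{Sec:GHK}). The sum is a centered version of the Wiener--Stratonovich integral of Hu and Meyer \cite{HM}. The theorem has two restrictions. The kernel must be of Class (B), so that $|g(\x)|\le C\|\x\|^\alpha$, and the noise must satisfy $\E\epsilon_0^{2k}<\infty$. When the diagonals are deleted from \eqref{eq:X}, neither is needed: a finite variance suffices, and $g$ may belong to the larger Class (L), whose members can blow up on the faces of $\R_+^k$ \cite{BT14}. A footnote in \cite{BT15} points out that \eqref{eq:NCLT} can fail in Class (L), without determining when it does.

Singular kernels have been treated when they have a product form. Polynomials of a linear process go back to Surgailis \cite{Su} and Avram and Taqqu \cite{AT}. The closest work is Bai and Taqqu \cite[Theorem 3.6]{BT17}, which covers the product of two Volterra processes of Class (B) under $2k+\delta$ moments, and shows that the limit typically comes from one factor. Work on heavier tails also concerns products of linear processes. See Vai\v{c}iulis \cite{Va} for Appell polynomials with infinite variance, Horv\'ath and Kokoszka \cite{HK} for the transition between Rosenblatt and stable limits of sample autocovariances, and Kouritzin and Paul \cite{KP} for strong laws. The critical tail index in \cite{HK} is the case $k=2$ of the index $k/H$ found below.

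In this paper we assume no product form and no regular variation of the tails. Our standing assumption on the coefficients is
\begin{equation}\label{eq:P}
|a(i_1,\ldots,i_k)|\le C(i_1\cdots i_k)^{-\gamma}\quad\text{for some }\gamma>1/2,
\end{equation}
which covers all of Class (L). Under \eqref{eq:P} we characterize convergence, jointly with the noise, to a sum of generalized Hermite processes. This reveals three obstructions to \eqref{eq:NCLT}.

The first comes from the tails. One needs $N\PP(|X(0)|>N^H)\to0$, and in Class (B) this condition alone is necessary and sufficient. If $a(i,\ldots,i)\ne0$ for some $i$, it is equivalent to $x^{k/H}\PP(|\epsilon_0|>x)\to0$; note that $k/H<2k$. The second obstruction is that a trace $g_r$ may be too singular for $Z$ to exist. For monotone kernels and symmetric noise there is no other obstruction. The third occurs only for skewed noise and $k\ge4$: diagonals of odd multiplicity can contribute to the limit even though $Z$ exists. For kernels with power singularities we express all three in terms of the exponents, and find the limit theorem that replaces \eqref{eq:NCLT} when the second or third occurs.

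Section \ref{Sec:GHK} describes the kernels. In Section \ref{Sec:def} we show that $X(n)$ exists under a finite variance, and decompose it. In Section \ref{Sec:red} we determine when $X(n)$ can be replaced by a sum of off-diagonal processes. The necessary and sufficient conditions are in Section \ref{Sec:NCLT}, and power singularities are the subject of Section \ref{Sec:power}. The main statements are Theorems \ref{Thm:general}, \ref{Thm:main} and \ref{Thm:power}; Example \ref{Eg:skew} shows the effect of skewness in a simple case. Section \ref{Sec:ineq} supplies the tail estimates and a maximal inequality.

\section{Generalized Hermite kernels and their traces}\label{Sec:GHK}
We write $\R_+=(0,\infty)$, $\Z_+=\{1,2,\ldots\}$ and $\|\x\|=\sum_j|x_j|$. A vector of ones is denoted by $\one$, or by $\one_p$ if its length is $p$. Inequalities between vectors, the integer part $[\x]$ and the ceiling $\lceil\x\rceil$ are taken componentwise. Functions on $\R_+^m$ or $\Z_+^m$ are extended by zero. A prime on a sum means that the indices are distinct. We set $\mu_p=\E\epsilon_0^p$ when this exists, and a limit theorem for $S_N$ includes the assertion that $X(0)$ is integrable.

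The normalization is $A_N=A(N)$, where $A$ is regularly varying with index $H\in(1/2,1)$. Without loss of generality, $A$ is continuous and strictly increasing on $[0,\infty)$, with $A(0)=0$.

\begin{Def}[\cite{MO,BT14}]
A \emph{generalized Hermite kernel} (GHK) of order $m$ and index $H\in(1/2,1)$ is a measurable function $f$ on $\R_+^m$, homogeneous of degree $H-1-m/2$, with $\int|f(\x)f(\one+\x)|d\x<\infty$. We allow $f=0$. The associated \emph{generalized Hermite process} is
\[
Z_f(t)=I_m(h_t[f]),\qquad h_t[f](\y)=\int_0^tf(s\one-\y)ds,
\]
where $I_m$ is the multiple Wiener--It\^o integral with respect to a Brownian random measure $B$, the same for all $m$.
\end{Def}
By \cite[Theorem 3.5 and Remark 3.6]{BT14}, $h_t[f]\in L^2(\R^m)$ and
\begin{equation}\label{eq:hnorm}
\|h_t[f]\|_2^2=\frac{t^{2H}}{H(2H-1)}\int f(\x)f(\one+\x)d\x .
\end{equation}
The process $Z_f$ has a continuous version.

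An a.e.\ continuous GHK $g$ of order $k$ and degree $\alpha$ is of \emph{Class (B)} if $|g(\x)|\le C\|\x\|^\alpha$. It is of \emph{Class (L)} if $|g|$ is bounded by a finite sum of the GHKs $C\prod_jx_j^{\gamma_j}$, where $\gamma_j\in(-1,-1/2)$ and $\sum_j\gamma_j=\alpha$. We require these bounds at every point. Class (L) contains Class (B), and both are defined through a majorant of the following kind.

\begin{Def}
A GHK is \emph{monotone} if it is positive and nonincreasing in each variable. The \emph{traces} of a symmetric kernel $g$ of order $k$ are
\[
g_r(\x)=\int_{\R_+^r}g(y_1,y_1,\ldots,y_r,y_r,\x)d\y,\qquad \x\in\R_+^{k-2r},\quad 0\le r<k/2.
\]
A symmetric monotone GHK $G$ has \emph{admissible traces} if $\int G_r(\x)G_r(\one+\x)d\x<\infty$ for all $r<k/2$.
\end{Def}
In that case each $G_r$ is a monotone GHK with the same index as $G$. By \eqref{eq:hnorm}, admissibility says exactly that the limit in \eqref{eq:NCLT} is defined for $g=G$. For example, $G(\x)=\|\x\|^\alpha$ has admissible traces, since $G_r(\x)=C\|\x\|^{\alpha+r}$. A monotone GHK $G$ of degree $\alpha$ satisfies $\lambda^\alpha G(\x)\le G(\x')\le G(\x)$ for $\x\le\x'\le\lambda\x$, and is therefore continuous.

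We next introduce the discrete counterpart of $h_t[f]$. For a function $c$ on $\Z_+^m$, put
\[
c^{(N)}(\x)=\frac{N^{1+m/2}}{A_N}c(\lceil N\x\rceil),\qquad
h_{t,N}[c](\y)=\frac1N\sum_{n=1}^{[Nt]}c^{(N)}\Big(\frac nN\one-\y\Big)=\frac{N^{m/2}}{A_N}\sum_{n=1}^{[Nt]}c(n\one-[N\y]),
\]
and
\[
\sigma_N(c)^2=\sum_{\z\in\Z^m}\Big(\sum_{n=1}^Nc(n\one-\z)\Big)^2=A_N^2\|h_{1,N}[c]\|_2^2 .
\]

\begin{Lem}\label{Lem:kernel}
Let $F$ be a finite sum of monotone GHKs of order $m$, possibly with different indices. If $|c^{(N)}|\le F$ on $\R_+^m$ for all $N$, and $c^{(N)}\to f$ a.e., then $h_{t,N}[c]\to h_t[f]$ in $L^2(\R^m)$ for each $t\in[0,1]$.
\end{Lem}
\begin{proof}
Since $\x+\one/N\le2\lceil N\x\rceil/N$, we have $|c^{(N)}(\x)|\le F(\lceil N\x\rceil/N)\le CF(\x+\one/N)$. For $E\subset\R_+^m$, let $\Gamma_E(s)=\int_EF(\x)F(\x+s\one)d\x$. This function is nonincreasing, and it is integrable on $(0,1)$ because $\|h_2[F]\|_2<\infty$. Write $T_N\varphi=N^{-1}\sum_{n=1}^{[Nt]}\varphi(n\one/N-\cdot)$. Expanding the square gives
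\[
\|T_N(c^{(N)}1_E)\|_2^2\le\frac CN\sum_{d=0}^{N-1}\Gamma_E\Big(\frac{d+1}N\Big)\le C\int_0^1\Gamma_E(s)ds,
\]
and the last bound also holds for $\|h_t[f1_E]\|_2^2$. It is arbitrarily small when $E$ is the complement of a large compact set $K\subset\R_+^m$.

By bounded convergence, $c^{(N)}1_K\to f1_K$ in $L^2$. Each $T_N$ is a contraction of $L^2$, and $T_N\varphi\to h_t[\varphi]$ for $\varphi\in L^2$ by continuity of translations. Hence $T_N(c^{(N)}1_K)\to h_t[f1_K]$ in $L^2$.
\end{proof}

\section{Definiteness and off-diagonal decomposition}\label{Sec:def}
A necessary condition on the noise makes sense only if $X(n)$ is defined without it. We shall meet forms of the type
\begin{equation}\label{eq:R}
R(n)=\sideset{}{'}\sum_{\ii\in\Z_+^u,\ \el\in\Z_+^m}c(\ii,\el)\prod_{t=1}^u\xi_t(\epsilon_{n-i_t})\prod_{v=1}^m\epsilon_{n-\ell_v}
=\sideset{}{'}\sum_{\ii\in\Z_+^u}\Big(\prod_{t=1}^u\xi_t(\epsilon_{n-i_t})\Big)U_{\ii}(n),
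\end{equation}
where $c$ vanishes on the diagonals and $U_\ii(n)$ denotes the sum over $\el$. The variable $U_\ii(n)$ is independent of $(\epsilon_{n-i_t})_{t\le u}$, and $\|U_\ii(n)\|_2\le\sqrt{m!}\,\|c(\ii,\cdot)\|_2$.

\begin{Pro}\label{Pro:def}
Under \eqref{eq:P}, the sum \eqref{eq:X} restricted to $\ii\le M\one$ converges in probability as $M\to\infty$.
\end{Pro}
\begin{proof}
Group the terms by the pattern of coincidences among their indices. This gives finitely many forms \eqref{eq:R} with $\xi_t(x)=x^{p_t}$, $p_t\ge2$. The truncated inner sums $U^M_\ii$ converge to $U_\ii$ in $L^2$, and $\|U_\ii^M\|_2\le C\prod_ti_t^{-p_t\gamma}$.

Since $\sum_ii^{-2\gamma}\epsilon_{n-i}^2<\infty$ a.s., the variable $\Lambda=\sup_ii^{-\gamma}|\epsilon_{n-i}|$ is a.s.\ finite. On $\{\Lambda\le K\}$ we have $|\epsilon_{n-i}|^p\le(Ki^\gamma)^{p-2}\epsilon_{n-i}^2$. On this event, the series over $\ii$ therefore converges absolutely in $L^1$, and the $L^1$ norm of the truncation error is at most
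\[
C_K\sum_\ii\Big(\prod_ti_t^{(p_t-2)\gamma}\Big)\|U_\ii^M-U_\ii\|_2 .
\]
The summands tend to zero and are bounded by $C\prod_ti_t^{-2\gamma}$, which is summable.
\end{proof}

Let $q$ be the largest multiplicity of an entry in a vector $\ii$ with $a(\ii)\ne0$. Let $\tau$ be the largest number of distinct entries of multiplicity $q$ in such a vector. If $a(i,\ldots,i)\neq0$ for some $i$, then $(q,\tau)=(k,1)$.

Suppose that $\E|\epsilon_0|^q<\infty$. For $0\le m\le k$ and $\el\in\Z_+^m$ with distinct entries, define the \emph{effective coefficient}
\begin{equation}\label{eq:b}
b_m(\el)=\binom km\sum_\pi\mu_{p_1}\cdots\mu_{p_u}\sideset{}{'}\sum_{i_1,\ldots,i_u\notin\{\ell_1,\ldots,\ell_m\}}a(i_1\one_{p_1},\ldots,i_u\one_{p_u},\el),
\end{equation}
where $\pi$ runs over the partitions of $\{1,\ldots,k-m\}$ whose block sizes $p_1,\ldots,p_u$ lie in $[2,q]$. Set $b_m=0$ on the diagonals. Then $b_m$ is symmetric, $b_{k-1}=0$, and $|b_m(\el)|\le C\prod_v\ell_v^{-\gamma}$. Put
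\[
Y_m(n)=\sideset{}{'}\sum_{\el\in\Z_+^m} b_m(\el)\epsilon_{n-\ell_1}\cdots\epsilon_{n-\ell_m},\qquad V_N=\sum_{n=1}^N\sum_{m=1}^kY_m(n),
\]
so that
\begin{equation}\label{eq:var}
\E V_N^2=\sum_{m=1}^km!\,\sigma_N(b_m)^2 .
\end{equation}

The following decomposition is a variant of the one in \cite[Section 3]{BT15}. Replace each power $\epsilon^p$ with $p\ge2$ in \eqref{eq:X} by $\mu_p+(\epsilon^p-\mu_p)$, and expand. We obtain
\begin{equation}\label{eq:dec}
X(n)=b_0+\sum_{m=1}^kY_m(n)+\sum_RR(n).
\end{equation}
The last sum consists of finitely many forms \eqref{eq:R} with $u\ge1$ and $\xi_t(x)=x^{p_t}-\mu_{p_t}$. Here $2\le p_t\le q$, at most $\tau$ of the $p_t$ equal $q$, and
\begin{equation}\label{eq:cbound}
|c(\ii,\el)|\le C\prod_ti_t^{-2\gamma}\prod_v\ell_v^{-\gamma},\qquad\text{so that}\qquad\sum_\ii\|c(\ii,\cdot)\|_2<\infty .
\end{equation}
The identity \eqref{eq:dec} is algebraic for truncated sums, and passes to the limit in $L^1$ by \eqref{eq:cbound}. In particular, $X(n)$ is integrable with mean $b_0$.

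The next lemma will turn convergence in distribution of $V_N/A_N$ into information on the coefficients.

\begin{Lem}\label{Lem:UI}
Let each $Q_N$ be a sum of off-diagonal multilinear forms in $\{\epsilon_i\}$, of orders at most $k$, with square-summable coefficients. If $\{Q_N\}$ is tight, then $\{Q_N^2\}$ is uniformly integrable.
\end{Lem}
\begin{proof}
Let $Q$ be such a sum with $\E Q^2=1$. Truncating and standardizing $\epsilon_i$ gives bounded variables $\epsilon_i'$ with $\rho=\E\epsilon_i\epsilon_i'$ as close to $1$ as we wish. Let $Q'$ be the same sum in the $\epsilon_i'$. By orthogonality, $\E(Q-Q')^2\le2(1-\rho^k)$. For off-diagonal forms in bounded noise, the $L^4$ norm is at most a constant times the $L^2$ norm, uniformly in the coefficients \cite[Lemma 5.1]{BT15}. Thus $\E Q'^4\le C_\rho$. It follows that the family of all such $Q^2$ is uniformly integrable.

If $\|Q_N\|_2\to\infty$ along a subsequence, then $Q_N/\|Q_N\|_2\to0$ in probability along it, contradicting this uniform integrability. So $\|Q_N\|_2$ is bounded, and the lemma follows.
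\end{proof}

\section{Reduction to discrete chaos processes}\label{Sec:red}
Let $\T$ be the set of random variables $W$ with $N\PP(|W|>A_N)\to0$. Let $\Psi(x)=x^2$ for $|x|\le1$, and $\Psi(x)=2|x|-1$ otherwise. The function $\Psi$ is convex and satisfies $\Psi(xy)\le(1+y^2)\Psi(x)$. By Lemma \ref{Lem:tail}, $\T$ is a linear space containing $L^2$, and $W\in\T$ if and only if $N\E\Psi(W/A_N)\to0$.

We shall use the decoupling inequality of de la Pe\~na and Montgomery-Smith \cite[Theorem 1]{dM}, in integrated form. If $\epsilon^{(1)},\ldots,\epsilon^{(w)}$ are independent copies of the noise sequence, and $\varphi_\z$ are finitely many measurable functions with values in a Banach space, then
\begin{equation}\label{eq:decouple}
\E\Big\|\sideset{}{'}\sum_\z\varphi_\z(\epsilon_{z_1},\ldots,\epsilon_{z_w})\Big\|\le C_w\,\E\Big\|\sideset{}{'}\sum_\z\varphi_\z(\epsilon^{(1)}_{z_1},\ldots,\epsilon^{(w)}_{z_w})\Big\|,
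\end{equation}
where $C_w$ depends only on $w$.

\begin{Thm}\label{Thm:red}
Under \eqref{eq:P}, the following are equivalent:
\begin{enumerate}[(i)]
\item $N\PP(|\epsilon_1\cdots\epsilon_\tau|^q>A_N)\to0$;
\item $N\PP(|X(0)|>A_N)\to0$;
\item $A_N^{-1}\max_{1\le n\le N}|X(n)|\to0$ in probability;
\item $\E|\epsilon_0|^q<\infty$ and $\E\max_{M\le N}|S_M-V_M|=o(A_N)$.
\end{enumerate}
\end{Thm}
We refer to these equivalent statements as \emph{Condition (T)}.

\begin{proof}
\emph{(i) implies (ii) and (iv).} Since $\PP(|\epsilon_0|\ge1)>0$, (i) gives $|\epsilon_1\cdots\epsilon_j|^q\in\T$ for every $j\le\tau$. By Lemma \ref{Lem:tail}(a), $|\epsilon_0|^q$ has all moments of order less than $1/H$. So it is integrable, and for $p<q$ the variable $\epsilon_0^p$ has a moment of order greater than $1/H$.

Fix one of the forms $R$ in \eqref{eq:dec}, and let $\Xi=\prod_{t\le u}\xi_t(\epsilon_t)$. Expanding the product and using Lemma \ref{Lem:tail}(b), we find that $\Xi\in\T$. Thus
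\[
\rho_N:=2N\,\E\Psi(\Xi/A_N)\to0 .
\]
Let $R_\ii(n)$ be the $\ii$-th term on the right of \eqref{eq:R}. Put $\lambda_\ii=\sqrt{m!}\,\|c(\ii,\cdot)\|_2$, and discard the terms with $\lambda_\ii=0$. By \eqref{eq:cbound}, $\lambda=\sum_\ii\lambda_\ii<\infty$. By independence,
\begin{equation}\label{eq:Psi}
N\,\E\Psi\Big(\frac{R_\ii(n)}{\lambda_\ii A_N}\Big)\le\rho_N .
\end{equation}
Convexity gives $N\E\Psi(R(n)/(\lambda A_N))\le\rho_N$. Hence $R(n)\in\T$, and (ii) follows.

For (iv), regard $(\sum_{n=1}^MR_\ii(n))_{M\le N}$ as an off-diagonal form of order $u+m$ with values in $\R^N$, equipped with the maximum norm. Apply \eqref{eq:decouple}, first with finitely many $\el$ and then in the $L^1$ limit. This replaces $R_\ii(n)$ by
\[
\widetilde R_\ii(n)=\prod_{t=1}^u\xi_t(\epsilon^{(t)}_{n-i_t})\sum_{\el}c(\ii,\el)\prod_{v=1}^m\epsilon^{(u+v)}_{n-\ell_v}.
\]
These variables also satisfy \eqref{eq:Psi}. They are martingale differences in $n$ for the filtration generated by $\{\epsilon^{(1)}_j,\,j\le n-i_1\}$ and the whole of the other copies. Lemma \ref{Lem:max} therefore gives
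\[
\E\max_{M\le N}\Big|\sum_{n=1}^MR_\ii(n)\Big|\le C\lambda_\ii A_N(\rho_N+\sqrt{\rho_N}).
\]
Summing over $\ii$ and $R$ proves (iv).

\emph{Each of (ii) and (iv) implies (iii).} For (ii), use the union bound. For (iv), take increments in $M$, and apply the union bound to $Y_m(n)\in L^2\subset\T$.

\emph{(iii) implies (i).} We may assume that $\epsilon_0$ is unbounded, since (i) is otherwise trivial. Choose $\ii^*$ with $a(\ii^*)\ne0$ having $\tau$ distinct entries $j_1,\ldots,j_\tau$ of multiplicity $q$, and let $D$ be its largest entry. Let $\mathcal F_n=\sigma(\epsilon_i,\,i\le n)$. We can write
\[
X(n)=\Pi_n(\epsilon_{n-1},\ldots,\epsilon_{n-D}),
\]
where $\Pi_n$ is a polynomial of degree at most $q$ in each variable. Its coefficients are Volterra series in $\{\epsilon_{n-i},\,i>D\}$, which converge by Proposition \ref{Pro:def}. They are stationary in $n$ and $\mathcal F_{n-D-1}$-measurable. The monomial corresponding to $\ii^*$ has total degree $k$, so its coefficient is a nonrandom constant $c_0\ne0$.

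Let $\mathcal K$ be the compact set of polynomials of degree at most $q$ in each variable which have this coefficient $c_0$, and all coefficients bounded by $K$. Choose $K$ so that $E_n=\{\Pi_n\in\mathcal K\}$ has probability greater than $1/2$. Write $\Pi\in\mathcal K$ as
\[
\Pi(\x)=\sum_{\mathbf e\in\{0,\ldots,q\}^\tau}C_{\mathbf e}\,x_{j_1}^{e_1}\cdots x_{j_\tau}^{e_\tau},
\]
where the $C_{\mathbf e}$ are polynomials in the other $D-\tau$ variables, and evaluate it at independent copies of $\epsilon_0$. The polynomial $C_{q\one}$ is nonzero and $\epsilon_0$ has infinite support, so $\PP(C_{q\one}\ne0)>0$. By compactness and Fatou's lemma, there is $\eta>0$ such that
\[
\PP\big(|C_{q\one}|\ge\eta,\ \max_{\mathbf e}|C_{\mathbf e}|\le1/\eta\big)\ge\eta\qquad\text{for all }\Pi\in\mathcal K .
\]
On this event $|\Pi(\x)|\ge\frac\eta2|x_{j_1}\cdots x_{j_\tau}|^q$, provided all $|x_{j_t}|$ exceed a constant $K'=K'(\eta,q,\tau)$. Conditioning $|\epsilon_0|$ to exceed $K'$ makes it stochastically larger. Consequently,
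\[
\PP(|X(n)|>A_N\mid\mathcal F_{n-D-1})\ge\zeta_N1_{E_n},\qquad
\zeta_N:=\eta\,\PP(|\epsilon_0|>K')^\tau\,\PP(|\epsilon_1\cdots\epsilon_\tau|^q>2A_N/\eta).
\]
Let $M=[N/D]$. Since $(1-\zeta_N)e^{\zeta_N}\le1$, successive conditioning gives
\[
\E\prod_{j=1}^M\Big(1_{\{|X(jD)|\le A_N\}}\exp(\zeta_N1_{E_{jD}})\Big)\le1 .
\]
Hence
\[
\PP\Big(\max_{1\le n\le N}|X(n)|\le A_N\Big)\le\PP\Big(\sum_{j=1}^M1_{E_{jD}}\le M/2\Big)+e^{-M\zeta_N/2}.
\]
The left side tends to $1$ by (iii), and the first term on the right tends to $0$ by the ergodic theorem. So $N\zeta_N\to0$. Since $\T$ is a linear space, this is (i).
\end{proof}

\begin{Rem}\label{Rem:jump}
Suppose that $A_N^{-1}\sum_{n=1}^{[Nt]}(X(n)-c_N)$ converges in $D[0,1]$ to a continuous process, for some constants $c_N$. Then its largest jump tends to zero in probability. The first jump shows that $c_N=o(A_N)$, and (iii) follows. Thus Condition (T) is necessary for any continuous limit, whatever the centering.
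\end{Rem}

\section{Non-central limit theorem: necessary and sufficient conditions}\label{Sec:NCLT}
We use the following result \cite[Proposition 4.1]{BT14}. If $N^{m/2}\varphi_N([N\,\cdot\,])\to\varphi$ in $L^2(\R^m)$, then
\begin{equation}\label{eq:chaos}
\sideset{}{'}\sum_{\z\in\Z^m}\varphi_N(\z)\epsilon_{z_1}\cdots\epsilon_{z_m}\overset d\longrightarrow I_m(\varphi),
\end{equation}
jointly for any finite collection of such sequences, of any orders. In particular, $B_N(u,v]:=N^{-1/2}\sum_{Nu<i\le Nv}\epsilon_i$ converges to $B(u,v]$. We say that a convergence holds \emph{jointly with the noise} if it holds jointly with that of $B_N$ on any finite collection of bounded intervals.

Our first criterion makes no assumption on $a(\cdot)$ beyond \eqref{eq:P}.

\begin{Thm}\label{Thm:general}
Assume \eqref{eq:P}, and let $f_m$ be a symmetric GHK of order $m$ and index $H$, for $1\le m\le k$. Then
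\[
A_N^{-1}S_{[Nt]}\Rightarrow\sum_{m=1}^kZ_{f_m}(t)\quad\text{in }D[0,1],\text{ jointly with the noise},
\]
if and only if Condition (T) holds and $h_{t,N}[b_m]\to h_t[f_m]$ in $L^2(\R^m)$ for all $m$ and all $t\in[0,1]$.
\end{Thm}
\begin{proof}
Condition (T) is necessary by Remark \ref{Rem:jump}, so we assume it. By Theorem \ref{Thm:red}(iv), we may replace $S$ by $V$.

Suppose the kernels converge. Then \eqref{eq:chaos} gives joint convergence of the finite-dimensional distributions. Fix $H'\in(1/2,H)$. By \eqref{eq:var} and Potter's bound \cite[Theorem 1.5.6]{BGT},
\[
\E V_M^2\le CA_M^2\le CA_N^2(M/N)^{2H'},\qquad 1\le M\le N.
\]
Since $V$ has stationary increments and $2H'>1$, tightness follows from the usual moment criterion \cite[Theorem 13.5]{Bi}.

Conversely, suppose the joint convergence holds, and fix $t$. Let $\psi_m$ be a symmetric linear combination of indicators of products of $m$ disjoint bounded intervals. Then $\sum_mI_m(\psi_m)$ is a multilinear polynomial in increments of $B$. Subtract from $V_{[Nt]}/A_N$ the same polynomial in increments of $B_N$. The difference converges in distribution to $\sum_mI_m(h_t[f_m]-\psi_m)$. By Lemma \ref{Lem:UI}, the second moments converge as well:
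\[
\sum_mm!\,\big\|h_{t,N}[b_m]-\psi_m([N\,\cdot\,]/N)\big\|_2^2\longrightarrow\sum_mm!\,\big\|h_t[f_m]-\psi_m\big\|_2^2 .
\]
Now $\psi_m([N\,\cdot\,]/N)\to\psi_m$ in $L^2$, and the right side can be made arbitrarily small. Hence $h_{t,N}[b_m]\to h_t[f_m]$.
\end{proof}

We return to \eqref{eq:NCLT}. Let $g$ be a symmetric GHK of order $k$, degree $\alpha$ and index $H$, and take $A_N=N^H$. We write $a\sim g$ if, for each $0\le r<k/2$ and a.e.\ $(\y,\x)\in\R_+^r\times\R_+^{k-2r}$,
\begin{equation}\label{eq:asym}
N^{-\alpha}a(\lceil N\z\rceil)\to g(\z),\qquad\text{where }\z=(y_1,y_1,\ldots,y_r,y_r,\x).
\end{equation}
This holds for $a=g$ if $g$ is continuous. It also holds for the coefficients $a=gL$ of \cite{BT15}, provided the a.e.\ continuity of $g$ is understood to hold on each of these diagonals, which is how the proof there uses it.

\begin{Thm}\label{Thm:main}
Suppose that $a\sim g$, $|a|\le G$ and $|g|\le G$, where $G$ is a symmetric monotone GHK of Class (L) and degree $\alpha$.
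\begin{enumerate}[(a)]
\item If $G$ has admissible traces, then \eqref{eq:NCLT} holds if and only if Condition (T) holds and
\begin{equation}\label{eq:odd}
\sigma_N(b_m)=o(N^H)\quad\text{for all }m\ge1\text{ such that }k-m\text{ is odd}.
\end{equation}
\item Under Condition (T), \eqref{eq:odd} is automatic if $k\le3$, or if $\epsilon_0$ is symmetric, or if $G(\x)=C\|\x\|^\alpha$.
\item Suppose that $a=g=G$, Condition (T) holds, and $\mu_p\ge0$ for $p<k$. If $G$ does not have admissible traces, then $\{N^{-H}S_N\}$ is not tight.
\end{enumerate}
\end{Thm}
\begin{proof}
(a) By Remark \ref{Rem:jump} we may assume Condition (T). We first show that
\begin{equation}\label{eq:even}
h_{t,N}[b_m]\to d_{k,r}h_t[g_r]\quad\text{in }L^2,\qquad m=k-2r\ge1 .
\end{equation}
Let $c(\el)$ be the inner sum in \eqref{eq:b} for a partition $\pi$ of $\{1,\ldots,2r\}$, and note that $c^{(N)}(\x)=N^{-\alpha-r}c(\lceil N\x\rceil)$.

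If all blocks of $\pi$ are pairs, then $c^{(N)}(\x)$ is the integral over $\y$ of the left side of \eqref{eq:asym}, restricted to the set where the entries of $(\lceil N\y\rceil,\lceil N\x\rceil)$ are distinct. By monotonicity, the integrand is bounded by $G(\z)$. So $|c^{(N)}|\le G_r$, and $c^{(N)}\to g_r$ a.e.\ by dominated convergence. The total weight of these partitions in \eqref{eq:b} is $\binom k{2r}\frac{(2r)!}{2^rr!}=d_{k,r}$.

Suppose next that some block has size at least $3$, so that $u<r$. Fix one of the $u!$ orderings of $i_1,\ldots,i_u$. List the entries of $(i_1\one_{p_1},\ldots,i_u\one_{p_u})$ as $n_1\le\cdots\le n_{2r}$, and put $j_t=n_{2t-1}$. Then
\[
|a(n_1,\ldots,n_{2r},\el)|\le G(j_1,j_1,\ldots,j_r,j_r,\el).
\]
Every block occupies at least two consecutive positions, and hence an odd one. So every $i_t$ occurs among $j_1,\ldots,j_r$, and the map $\ii\mapsto\mathbf j$ is injective. Since $u<r$, two entries of $\mathbf j$ coincide. It follows that
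\[
|c^{(N)}(\x)|\le u!\int G(y_1,y_1,\ldots,y_r,y_r,\x)\,1_{\{\text{two entries of }\lceil N\y\rceil\text{ coincide}\}}\,d\y .
\]
The right side is at most $u!\,G_r(\x)$ and tends to zero. Lemma \ref{Lem:kernel} now gives \eqref{eq:even}.

If \eqref{eq:odd} holds, then $h_{t,N}[b_m]\to0$ for $k-m$ odd, and Theorem \ref{Thm:general} yields \eqref{eq:NCLT}. Conversely, if \eqref{eq:NCLT} holds, then $N^{-H}V_N\to Z(1)$ in distribution, so $N^{-2H}\E V_N^2\to\E Z(1)^2$ by Lemma \ref{Lem:UI}. By \eqref{eq:even}, the terms of \eqref{eq:var} with $k-m$ even account for the whole of this limit. This forces \eqref{eq:odd}.

(b) Let $k-m$ be odd. In the first two cases $b_m=0$. In the third, each partition in \eqref{eq:b} has at most $(k-m-1)/2$ blocks, and each summation raises the exponent of the bound by one. Thus $|b_m(\el)|\le C\|\el\|^{H-3/2-m/2}$. So $|b_m^{(N)}(\x)|\le C\|\x\|^{H-1-m/2}$ and $b_m^{(N)}\to0$, and Lemma \ref{Lem:kernel} applies.

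(c) Choose $r$ with $\int G_r(\x)G_r(\one+\x)d\x=\infty$. The kernel $G^K=\min(G,K\|\cdot\|^\alpha)$ is monotone and has admissible traces. All terms in \eqref{eq:b} are nonnegative, so \eqref{eq:even} applied to $G^K$ gives
\[
\liminf_N N^{-H}\sigma_N(b_{k-2r})\ge d_{k,r}\|h_1[(G^K)_r]\|_2 .
\]
By \eqref{eq:hnorm} and monotone convergence, the right side tends to infinity with $K$. Hence $N^{-2H}\E V_N^2\to\infty$. By Lemma \ref{Lem:UI} and Theorem \ref{Thm:red}(iv), $\{N^{-H}S_N\}$ is not tight.
\end{proof}

Two special cases follow at once. The first is the optimal form of \cite[Theorem 6.2]{BT15} in its original setting.

\begin{Cor}
\begin{enumerate}[(a)]
\item Let $g$ be of Class (B), $a\sim g$ and $|a(\ii)|\le C\|\ii\|^\alpha$. Then \eqref{eq:NCLT} holds if and only if $x^{q/H}\PP(|\epsilon_1\cdots\epsilon_\tau|>x)\to0$ as $x\to\infty$.
\item Let $a=g$ be monotone and of Class (L), and let $\epsilon_0$ be symmetric. Then $N^{-H}S_{[Nt]}$ converges in $D[0,1]$ to a continuous process if and only if $g$ has admissible traces and $x^{k/H}\PP(|\epsilon_0|>x)\to0$. The limit is then $Z$.
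\end{enumerate}
\end{Cor}

\section{Limits for kernels with power singularities}\label{Sec:power}
We now apply these criteria to a family of kernels with a prescribed singularity on each face of $\R_+^k$. Let $x_{(1)}\le\cdots\le x_{(k)}$ be the ordered entries of $\x$.

\begin{Def}
A \emph{power kernel} is a function
\begin{equation}\label{eq:power}
g(\x)=\phi\Big(\frac{x_{(1)}}{x_{(2)}},\ldots,\frac{x_{(k-1)}}{x_{(k)}}\Big)\prod_{j=1}^kx_{(j)}^{\,\omega_{j-1}-\omega_j-1/2},
\end{equation}
where $\phi$ is continuous and positive on $[0,1]^{k-1}$, $\omega_0=0$, and $\omega_j<\omega_k$ for $0\le j<k$.
\end{Def}

When $j$ arguments are of size $y\to0$ and the others are fixed, $g$ is of size $y^{-j/2-\omega_j}$. The degree $\alpha$ of $g$ satisfies $\alpha+k/2+1=1-\omega_k$. The restriction $\omega_j<\omega_k$ is forced by $\sum_\ii g(\ii)^2<\infty$, as one sees by fixing $j$ indices and summing the others over $[M,2M]^{k-j}$.

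Assume in this section that $\E|\epsilon_0|^k<\infty$, which is necessary for a continuous limit by Remark \ref{Rem:jump}. Let $\kappa$ be the smallest odd $p<k$ with $\mu_p\ne0$, and $\kappa=\infty$ if there is none. Put
\[
\mathcal J=\{0\le j<k:\ j\text{ is even or }j\ge\kappa\},\qquad\omega^*=\max_{j\in\mathcal J}\omega_j\ge0 .
\]
Call $j\in\mathcal J$ a \emph{maximizer} if $\omega_j=\omega^*$. For $0\le j<k$, let $\chi(j)$ be the number of maximizers among $j,j-2,j-4,\ldots$. Finally, set
\begin{equation}\label{eq:A}
H=1-\omega_k+\omega^*,\qquad\nu=\max_j\chi(j)-1,\qquad A_N=N^H\log^\nu(e+N).
\end{equation}
We always have $H<1$. We have $H>1/2$ throughout the range $\alpha\in(-\frac{k+1}2,-\frac k2)$ of \cite{BT15}, and also for some smaller $\alpha$.

\begin{Thm}\label{Thm:power}
Let $a=g$ be a power kernel with $H>1/2$ in \eqref{eq:A}. There are symmetric GHKs $f_m$ of order $m$ and index $H$, $1\le m\le k$, such that
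\[
\frac{S_{[Nt]}}{N^H(\log N)^\nu}\Rightarrow\sum_{m=1}^kZ_{f_m}(t)\quad\text{in }D[0,1]
\]
if and only if $N\PP(|\epsilon_0|^k>A_N)\to0$. One has $f_m=0$ unless $\chi(k-m)=\nu+1$. If $\mu_p\ge0$ for all $p<k$, then $f_m>0$ a.e.\ whenever $\chi(k-m)=\nu+1$, and so the limit is nondegenerate.
\end{Thm}

The proof splits the sums according to the order of their indices, as in the power counting of Feynman integrals \cite{He,We}.

\begin{proof}
By Theorem \ref{Thm:general}, Remark \ref{Rem:jump} and Lemma \ref{Lem:kernel}, it suffices to check \eqref{eq:P}, to dominate $b_m^{(N)}$, and to find its pointwise limit $f_m$. By symmetry we take $\ell_1<\cdots<\ell_m$.

A \emph{chain} is a sequence of integers $0=P_0<\cdots<P_w=k$ such that exactly $m$ of the steps $p_t=P_t-P_{t-1}$ equal $1$. Ordering all the indices in \eqref{eq:b} gives
\begin{equation}\label{eq:chains}
b_m(\el)=\frac{k!}{m!}\sum_{P}\Big(\prod_{t:\,p_t\ge2}\frac{\mu_{p_t}}{p_t!}\Big)c_P(\el),\qquad
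c_P(\el)=\sum_{i_1<\cdots<i_w}g(i_1\one_{p_1},\ldots,i_w\one_{p_w}).
\end{equation}
In the last sum, the $m$ variables $i_t$ with $p_t=1$ are frozen at $\ell_1,\ldots,\ell_m$. We discard the chains having an odd step in $(1,\kappa)$, since their weight is zero.

Fix a chain. Let $u$ be the number of steps before the first unit step, and let $j=P_u$. Then $P_0,\ldots,P_u\in\mathcal J$. In Steps 1--3 we take $\phi=1$. The summand is then $\prod_ti_t^{e_t}$, with $e_t=\omega_{P_{t-1}}-\omega_{P_t}-p_t/2$, and
\[
c_P(\el)=\Phi_u(\ell_1)\Theta(\el),\qquad\Phi_t(n)=\sum_{i_1<\cdots<i_t<n}i_1^{e_1}\cdots i_t^{e_t},\qquad\Theta(\el)=\sum_{\ell_1=i_{u+1}<\cdots<i_w}\ \prod_{t>u}i_t^{e_t},
\]
with the same variables frozen in $\Theta$.

\emph{Step 1: the indices below $\ell_1$.} We have $\Phi_0=1$ and $\Phi_t(n)=\sum_{i<n}\Phi_{t-1}(i)i^{e_t}$. By induction,
\[
\Phi_t(n)\sim C_t\,n^{\lambda_t-\omega_{P_t}}(\log n)^{\nu_t},\qquad C_t>0,
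\]
where $(\lambda_0,\nu_0)=(0,0)$ and, with $\lambda'=\lambda_{t-1}+1-p_t/2$,
\[
(\lambda_t,\nu_t)=
\begin{cases}
(\lambda',\nu_{t-1})&\text{if }\lambda'>\omega_{P_t},\\
(\lambda',\nu_{t-1}+1)&\text{if }\lambda'=\omega_{P_t},\\
(\omega_{P_t},0)&\text{if }\lambda'<\omega_{P_t}.
\end{cases}
\]
The three cases are power divergence, logarithmic divergence and convergence of the sum. Since $p_t\ge2$, we get $\lambda_t\le\omega^*$. Moreover, $\lambda'=\omega^*$ requires $\lambda_{t-1}=\omega^*$ and $p_t=2$. A second induction therefore shows that $\lambda_t=\omega^*$ implies $\nu_t\le\chi(P_t)-1$. In particular,
\begin{equation}\label{eq:lex}
(\lambda_u,\nu_u)\le(\omega^*,\nu)\quad\text{in lexicographic order},
\end{equation}
and equality requires $\chi(j)=\nu+1$.

Conversely, suppose $\chi(j)=\nu+1$. Consider the chain that reaches $j$ by steps of size $2$, preceded by one step of size $\kappa$ if $j$ is odd. It has $(\lambda_t,\nu_t)=(\omega^*,0)$ at the first maximizer it visits, and $\nu_t$ increases by one at each later maximizer. So it gives equality in \eqref{eq:lex}.

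\emph{Step 2: the remaining indices.} Choose $\delta>0$ such that $k\delta<1-H$ and $\omega_l\le\omega_k-(k-l)\delta$ for all $l$. For real $0<i_{u+1}\le\cdots\le i_w$, the product $\prod_{t>u}i_t^{e_t}$ is nondecreasing in each $\omega_{P_t}$, $u<t<w$. Hence
\begin{equation}\label{eq:upper}
\prod_{t>u}i_t^{e_t}\le i_{u+1}^{\,\omega_j-\omega_k+(k-j)\delta}\prod_{t>u}i_t^{-p_t(1/2+\delta)}.
\end{equation}
For the chain with only unit steps, this proves \eqref{eq:P}. It also shows that $g$ is of Class (L) when $\omega_k<1/2$.

For $p\ge2$ we have $\sum_{i>\ell_1}i^{-p(1/2+\delta)}\le C\ell_1^{-p\delta+1-p/2}$. Summing \eqref{eq:upper} thus gives
\begin{equation}\label{eq:Theta}
\Theta(\el)\le C\ell_1^{\,\omega_j-\omega_k+m\delta}\prod_{v=1}^m\ell_v^{-1/2-\delta},
\end{equation}
with an additional factor $\ell_1^{-1/2}$ if $p_t\ge3$ for some $t>u$. For $x_1<\cdots<x_m$, it follows that
\[
N^{\omega_k-\omega_j+m/2}\,\Theta(\lceil N\x\rceil)\to\overline\Theta(\x),
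\]
where $\overline\Theta=0$ if $p_t\ge3$ for some $t>u$. Otherwise the left side is a Riemann sum, dominated through \eqref{eq:upper}, and $\overline\Theta$ is the corresponding integral. It is positive and homogeneous of degree $\omega_j-\omega_k-m/2$.

\emph{Step 3: domination and limit.} We have $\log^\nu(e+Nx)\le C(1+x^\delta)\log^\nu(e+N)$. By \eqref{eq:lex} and \eqref{eq:Theta},
\[
c_P^{(N)}(\x)\le C(1+x_1^\delta)\,x_1^{H-1+m\delta}\prod_{v=1}^mx_v^{-1/2-\delta}.
\]
Indeed, this holds when $N\x\in\Z_+^m$, and extends to all $\x$ because the right side is a sum of two products whose exponents lie in $(-1,-1/2)$. These products are monotone GHKs, with indices $H$ and $H+\delta$. Summing over permutations of the variables gives the majorant needed in Lemma \ref{Lem:kernel}.

If equality holds in \eqref{eq:lex}, then
\[
c_P^{(N)}(\x)\to C_u\,x_1^{\omega^*-\omega_j}\,\overline\Theta(\x),
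\]
which is homogeneous of degree $H-1-m/2$. Otherwise the limit is zero. A nonzero limit requires $\chi(j)=\nu+1$ and $k-m-j\in\{0,2,4,\ldots\}$, and hence $\chi(k-m)=\nu+1$. Conversely, if $\chi(k-m)=\nu+1$, take the chain described at the end of Step 1 with $j=k-m$, followed by $m$ unit steps. Its limit is positive. When all $\mu_p\ge0$, its weight in \eqref{eq:chains} is positive and no weight is negative. This proves the theorem for $\phi=1$.

\emph{Step 4: general $\phi$.} Write $c_P[\phi]$ to show the dependence on $\phi$. It is linear in $\phi$, and
\begin{equation}\label{eq:sandwich}
(\min\phi)\,c_P[1]\le c_P[\phi]\le(\max\phi)\,c_P[1].
\end{equation}
So the bounds above remain valid. Taking $\phi$ to be a monomial has the same effect as taking $\phi=1$ and lowering $\omega_1,\ldots,\omega_{k-1}$ by nonnegative integers. This either lowers $\omega^*$, or leaves it unchanged and creates no new maximizer. Steps 1 and 2 therefore apply, and \eqref{eq:lex} holds with the original $(\omega^*,\nu)$.

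Consequently, for polynomial $\phi$ and the original $A_N$, the function $c_P[\phi]^{(N)}$ converges pointwise to a homogeneous function of degree $H-1-m/2$. By \eqref{eq:sandwich} and the Weierstrass theorem, the same is true for continuous $\phi$. For positive $\phi$, \eqref{eq:sandwich} also shows that the limit is positive or zero according as it is for $\phi=1$.
\end{proof}

We can now give the exact range of exponents for \eqref{eq:NCLT}.

\begin{Cor}\label{Cor:range}
Let $a=g$ be a power kernel with $H_0:=\alpha+k/2+1>1/2$, and suppose that $\mu_p\ge0$ for $p<k$. Then $Z$ is defined and $N^{-H_0}S_{[Nt]}\Rightarrow Z(t)$ if and only if
\[
x^{k/H_0}\PP(|\epsilon_0|>x)\to0\qquad\text{and}\qquad\omega_j<0\ \text{ for all }j\in\mathcal J\setminus\{0\}.
\]
\end{Cor}
\begin{proof}
Each side of the equivalence implies the tail condition and $\omega^*=\nu=0$. For the convergence, this follows from Remark \ref{Rem:jump} and the nondegeneracy in Theorem \ref{Thm:power}. So we assume these properties. Then $0$ is the only even maximizer.

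Put $\tilde\omega_j=\max_{0\le l\le j}(\omega_l-(j-l)/2)$. The terms with $l<j$ are negative, because $\omega_l<\omega_k<1/2$. Hence $\omega_j\le\tilde\omega_j<0$ if $\omega_j<0$, and $\tilde\omega_j=\omega_j$ otherwise. Also $\tilde\omega_j\ge\tilde\omega_{j-1}-1/2$. The power kernel $G$ with exponents $\tilde\omega_j$ and a large constant $\phi$ is therefore a monotone majorant of $g$, of Class (L) and degree $\alpha$.

Applying Theorems \ref{Thm:power} and \ref{Thm:main}(c) to $G$ with Gaussian noise shows that $G$ has admissible traces. By Theorem \ref{Thm:main}(a), the convergence for $g$ is equivalent to \eqref{eq:odd}. The preceding proof gives $N^{-H_0}\sigma_N(b_m)\to\|h_1[f_m]\|_2$. So \eqref{eq:odd} holds if and only if there is no odd maximizer.
\end{proof}

In the examples we assume the tail condition of Theorem \ref{Thm:power}.

\begin{Eg}\label{Eg:skew}
Let $k=4$, $1/2<H_0<1$, and
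\[
g(\x)=x_{(3)}^{-\theta}\,x_{(4)}^{\theta+H_0-3},\qquad0\le\theta<5/2-H_0 .
\]
This kernel is of Class (B) only for $\theta=0$. Here $(\omega_1,\ldots,\omega_4)=(-\frac12,-1,\theta-\frac32,1-H_0)$. If $\mu_3=0$, then $N^{-H_0}S_{[Nt]}\Rightarrow Z(t)=Z_g(t)+6Z_{g_1}(t)$ for every $\theta$ in the range. If $\mu_3>0$, there are three regimes.
\begin{enumerate}[(i)]
\item For $\theta<3/2$, the limit is again $Z$.
\item For $\theta=3/2$, the normalization is still $N^{H_0}$, but the limit is $Z$ plus a nonzero fractional Brownian motion driven by the same $B$.
\item For $\theta>3/2$, the limit is fractional Brownian motion alone, with the larger index $H_0+\theta-3/2$.
\end{enumerate}
So \eqref{eq:odd} cannot be omitted from Theorem \ref{Thm:main}(a).
\end{Eg}

\begin{Eg}
Let $k=2r+1$, $1/2<H<1$ and $g(\x)=(x_{(2)}x_{(4)}\cdots x_{(2r)})^{-1}x_{(k)}^{H-3/2}$, and let the noise be symmetric. The maximizers are $0,2,\ldots,2r$. The normalization is $N^H(\log N)^r$, and the limit is fractional Brownian motion.
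\end{Eg}

\begin{Eg}
If $g(\x)=\prod_jx_j^{d-1}$ with $0<d<1/2$, then $X(n)$ is the $k$-th power of a linear process, and $\omega_j=j(1/2-d)$. Let the noise be symmetric. For odd $k$ we obtain fractional Brownian motion with $H=d+1/2$. For even $k$ and $d>1/4$ we obtain the Rosenblatt process with $H=2d$. This agrees with \cite{Su,AT}.
\end{Eg}

\begin{Rem}
The symmetrization of a product of powers of linear forms with nonnegative coefficients is a finite sum of functions of the form \eqref{eq:power}. If it is square-summable on $\Z_+^k$ and $\alpha>-(k+1)/2$, each summand satisfies the hypotheses of Theorem \ref{Thm:power}. Since $b_m$ is linear in $a$, the convergence extends to the sum, with the largest of the normalizations.
\end{Rem}

\begin{Rem}
If the odd moments have mixed signs, the convergence in Theorem \ref{Thm:power} still holds, but the leading terms in \eqref{eq:chains} may cancel. For given $\kappa$, this requires a nontrivial polynomial relation among the moments. We do not identify the next order in that case. Nor do we treat $H\le1/2$, or the discontinuous limits that may arise when Condition (T) fails.
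\end{Rem}

\section{Tail estimates and a maximal inequality}\label{Sec:ineq}
The two lemmas used in Section \ref{Sec:red} rest on standard regular variation and truncation arguments.

\begin{Lem}\label{Lem:tail}
\begin{enumerate}[(a)]
\item $\T$ is a linear space, and $L^p\subset\T\subset L^{p'}$ for $0<p'<1/H<p$. Moreover, $W\in\T$ if and only if $N\E\Psi(W/A_N)\to0$.
\item If $W\in\T$, and $Y\in L^p$ is independent of $W$ with $p>1/H$, then $WY\in\T$.
\end{enumerate}
\end{Lem}
\begin{proof}
The function $J(x)=\max(1,A^{-1}(x))$ is nondecreasing and regularly varying with index $1/H\in(1,2)$. By monotonicity, $W\in\T$ if and only if $J(x)\PP(|W|>x)\to0$. This gives the linearity and the inclusions. For $W\in\T$, Karamata's theorem \cite[Theorem 1.5.11]{BGT} gives
\[
\E\Psi(W/y)=\frac2{y^2}\int_0^yx\PP(|W|>x)dx+\frac2y\int_y^\infty\PP(|W|>x)dx=o(1/J(y)).
\]
The converse holds because $\Psi(x)\ge1$ for $|x|\ge1$.

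For (b), Potter's bound gives $J(x)\le C(1+y^p)J(x/y)$ for all $x,y>0$. So $J(x)\PP(|WY|>x\mid Y)$ is bounded by $C(1+|Y|^p)$ and tends to zero as $x\to\infty$. Take expectations.
\end{proof}

\begin{Lem}\label{Lem:max}
Let $\Delta_1,\ldots,\Delta_N$ be martingale differences, and let $\rho=\sum_n\E\Psi(\Delta_n)$. Then
\[
\E\max_{M\le N}\Big|\sum_{n=1}^M\Delta_n\Big|\le2(\rho+\sqrt\rho).
\]
\end{Lem}
\begin{proof}
Let $\Delta_n'$ and $\Delta_n''$ be obtained from $\Delta_n1_{\{|\Delta_n|\le1\}}$ and $\Delta_n1_{\{|\Delta_n|>1\}}$ by subtracting their conditional expectations given the past. Then $\Delta_n=\Delta_n'+\Delta_n''$. Doob's $L^2$ inequality gives $\E\max_M|\sum_{n\le M}\Delta_n'|\le2\sqrt\rho$. Since $|x|\le\Psi(x)$ for $|x|>1$, we also have $\sum_n\E|\Delta_n''|\le2\rho$.
\end{proof}

\end{document}
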